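\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of regularity and monotonicity in epitaxial growth]
{A short proof of regularity and monotonicity for a continuum model of
epitaxial growth with nonlocal elastic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Lu and Wang on global regularity,
strict monotonicity and exponential decay for the periodic equation
\[u_t=-\Big[2\pi H(u_x)+\ln(u_{xx}+a)+\frac32(u_{xx}+a)^2\Big]_{xx},\]
where $H$ is the Hilbert transform and $a>0$. The proof rests on a fact in which
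time plays no role: the energy has a sub-gradient at $u$ if and only if $u\in H^4$
and $u_{xx}+a$ is strictly positive. This follows by testing the sub-gradient
inequality with one explicit competitor. The constants are explicit, and the
positivity assumption on the initial datum turns out to be redundant. We also
correct an assertion about $u_t$ in the accompanying existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

The surface of a crystalline film grown on a vicinal substrate is a staircase of
atomic steps, which interact at long range through elastic forces. Starting from
the discrete step models of \cite{DPV,TPZL}, Xiang \cite{X} derived an equation for
the height $h$ of the film. In the normalization of \cite{GLW} it reads
\begin{equation}\label{eq:h}
h_t=-\big[2\pi H(h_x)+(h_x^{-1}+3h_x)h_{xx}\big]_{xx},\qquad
H(f)(x):=\mathrm{p.v.}\!\int_I f(x-y)\cot(\pi y)\dd y .
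\end{equation}
Here $I=(0,1)$, and the slope $h_x$ is $1$-periodic with mean $a>0$. The model
describes monotone surfaces and becomes singular where $h_x$ vanishes.

Following Dal Maso, Fonseca and Leoni \cite{DFL}, one writes the slope as
$\rho:=u_{xx}+a$, with $u$ periodic, and studies
\begin{equation}\label{eq:u}
u_t=-Au,\qquad Au:=\big[2\pi H(u_x)+\Phi'(\rho)\big]_{xx},
\end{equation}
where $\Phi(s):=s\ln s+s^3/2$ for $s>0$, $\Phi(0):=0$, and $\Phi(s):=+\infty$ for
$s<0$. Formally, $A$ is the $L^2$ gradient $\delta E/\delta u$ of the energy
\begin{equation}\label{eq:E}
E(u):=\int_I\int_I\ln|\sin\pi(x-y)|\,\rho(x)\rho(y)\dd y\dd x+\int_I\Phi(\rho)\dd x .
\end{equation}

With a different normalization, weak solutions were constructed in \cite{DFL}, and
Fonseca, Leoni and Lu \cite{FLL} obtained Lipschitz regularity in time for suitable
data. Gao, Liu and Lu \cite{GLL} justified the continuum limit as long as the
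solution is smooth and monotone. The theorem that monotonicity persists forever,
with regularity and decay estimates, is due to Gao, Lu and Wang \cite{GLW}.
Their proof starts from the local smooth solution of \cite{GLL}, computes the
sub-differential $\pd E$ while $\rho>0$ by means of a dense family of admissible
variations, and continues the solution with an a priori estimate in which the
Hilbert transform is controlled case by case.

\medskip

We reverse this order and show that positivity is a \emph{consequence} of having a
sub-gradient. If $w_{xx}\in\pd E(u)$, the expected Euler--Lagrange equation is
$\Phi'(\rho)=w-2\pi H(u_x)+\mathrm{const}$. Since $\Phi'$ maps $(0,\infty)$ onto
$\R$, we can solve $\Phi'(\sigma)=w-2\pi H(u_x)+\mathrm{const}$ for a positive
function $\sigma$ of mean $a$. Testing the sub-gradient inequality with $\sigma$
forces $\sigma=\rho$. A gradient flow has a sub-gradient at every positive time, so
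no local theory or continuation argument is needed. All the bounds then come from
one linear estimate for $\Phi'(\rho)$. Beyond elementary analysis, we use only
Brezis's theorem on gradient flows of convex functions.

Several ingredients are not new. The use of convex gradient flows, and the idea of
bounding $\ln\rho$ by the decreasing quantity $\|Au(t)\|_{L^2}$, come from
\cite{GLW}. The nonlocal term is absorbed into the convexity of $\Phi$ already in
\cite{FLL}, and it is treated by Fourier series in \cite{FLX} for a related model.
The comparison with $\sigma$ adapts the classical proof of the Gibbs variational
principle. The conclusion is analogous to the separation property for the
Cahn--Hilliard equation with logarithmic potential \cite{MZ}.

\medskip

All function spaces below consist of $1$-periodic functions, and the subscript
$per_0$ indicates zero mean. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the
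inner product and norm of $L^2(I)$. As in \cite{GLW}, $E$ is a functional on
$X:=L^2_{per_0}(I)$, equal to $+\infty$ outside
\[D(E)=\{u\in W^{2,3}_{per_0}(I):\ u_{xx}+a\ge0\text{ a.e.}\}.\]
For $u\in D(E)$, the set $\pd E(u)$ consists of the $\xi\in X$ such that
$E(v)\ge E(u)+\ip{\xi}{v-u}$ for all $v\in X$, and $D(\pd E)$ is the set where
$\pd E(u)\neq\emptyset$. Closures are taken in $X$.

\begin{defn}\label{def:evi}
An evolution variational inequality (EVI) solution with datum $u_0$ is a curve
$u\in C([0,\infty);\overline{D(E)})$, locally absolutely continuous on
$(0,\infty)$, such that $u(0)=u_0$ and
\begin{equation}\label{eq:evi}
\frac12\frac{\mathrm d}{\mathrm dt}\|u(t)-v\|^2\le E(v)-E(u(t))
\qquad\text{for a.e. }t>0\text{ and all }v\in D(E).
\end{equation}
\end{defn}

We prove the existence theorem of \cite{GLW}, with one correction, and then their
main theorem.

\begin{thm}\label{thm:evi}
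Every $u_0\in\overline{D(E)}$ is the datum of exactly one EVI solution $u$, and
$u\in L^\infty_{loc}(0,\infty;W^{2,3}_{per_0}(I))$. If $E(u_0)<\infty$, then
$t\mapsto E(u(t))$ is continuous on $[0,\infty)$ and $u_t\in L^2(0,\infty;L^2(I))$.
Moreover, $u_t\in L^\infty(0,\infty;L^2(I))$ if and only if $u_0\in D(\pd E)$.
\end{thm}

The arXiv text of \cite{GLW} asserts that $E(u_0)<\infty$ already gives
$u_t\in L^\infty(0,\infty;L^2(I))$. That assertion is false, as the example at the
end of Section~\ref{sec:sub} shows. It does not affect the main theorem.

\begin{thm}\label{thm:main}
Let $u_0\in D(\pd E)$ and $0<C\le16\pi^4$. Then the EVI solution is a global strong
solution: $u\in L^\infty(0,\infty;H^4(I))$, $u_t\in L^\infty(0,\infty;L^2(I))$, and
\eqref{eq:u} holds almost everywhere. With $\rho(t):=u_{xx}(t)+a$ and
$H_0:=\|Au_0\|$, the following hold.
\begin{enumerate}[(i)]
\item $\pd E(u(t))=\{Au(t)\}$ for every $t\ge0$.
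\item $\lim_{s\downarrow t}\|u(s)-u(t)\|/(s-t)=\|Au(t)\|$ for every $t\ge0$.
\item On $[0,\infty)$, the function $E(u(t))$ is convex, and $e^{2Ct}\|Au(t)\|$ is
nonincreasing and right continuous.
\item For each $G\in C^2(0,\infty)$ there is $M=M(G,a,H_0)$ such that
\begin{equation}\label{eq:G}
\big\|[G(\rho(t))]_x\big\|_{C^0(I)}+\big\|[G(\rho(t))]_{xx}\big\|\le Me^{-2Ct}
\qquad(t\ge0).
\end{equation}
In particular,
\begin{align*}
u_{xxx},\ [\ln\rho]_x,\ [\rho^2]_x&\in L^2(0,\infty;C^0(I))\cap L^\infty(0,\infty;C^0(I)),\\
u_{xxx},\ u_{xxxx},\ [\ln\rho]_{xx},\ [\rho^2]_{xx},\ [\Phi'(\rho)]_{xx}
&\in L^2(0,\infty;L^2(I))\cap L^\infty(0,\infty;L^2(I)).
\end{align*}
\item $\rho(t)\ge c^*:=ae^{-H_0}>0$ on $I$ for every $t\ge0$.
\item The only equilibrium is $u^*\equiv0$, and
\[\|u(t)-u^*\|^2\le\frac1C\big(E(u_0)-E(u^*)\big)e^{-4Ct}\qquad(t\ge0).\]
\end{enumerate}
\end{thm}

The theorem in \cite{GLW} is the case $C=\sqrt3-2\ln2$, under the additional
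hypothesis $(u_0)_{xx}+a\ge c>0$. The lower bound there has the form
$\exp(-C_{\infty,2}\max\{2C_0,3H_0\})$, with constants that are not computed.
Statement (v) gives a bound of this form with $C_{\infty,2}=1$ and $C_0=|\ln a|$.
Differentiating \eqref{eq:u} in $x$ shows that $h:=u_x+ax$ solves \eqref{eq:h} in
the sense of distributions, with $h_x\ge c^*$ at all times.

\medskip

Section~\ref{sec:flow} proves Theorem~\ref{thm:evi}. Section~\ref{sec:reg}
identifies $\pd E$, derives the estimate for $\Phi'(\rho)$, and proves
Theorem~\ref{thm:main}.

\section{The gradient flow and the EVI solution}\label{sec:flow}

Let $K$ be the Fourier multiplier
\[Kf:=\sum_{k\ne0}\frac{\hat f_k}{|k|}\,e^{2\pi ikx}.\]
It is symmetric and maps $H^j(I)$ into $H^{j+1}(I)$. By Parseval's identity,
\begin{equation}\label{eq:K}
0\le\ip{Kf}{f}\le\|f\|^2\quad(f\in L^2(I)),\qquad
\|(Kf)_{xx}\|=2\pi\|f_x\|\quad(f\in H^1(I)).
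\end{equation}
Since $\ln|\sin\pi x|=-\ln2-\sum_{k\ge1}k^{-1}\cos2\pi kx$ in $L^2(I)$, and $H$ has
symbol $-i\operatorname{sgn}k$, we have
\begin{equation}\label{eq:EK}
E(u)=\int_I\Phi(\rho)\dd x-\frac12\ip{K\rho}{\rho}-a^2\ln2,\qquad
2\pi H(u_x)=-K\rho .
\end{equation}
Thus $Au=[\Phi'(\rho)-K\rho]_{xx}$. We will also use Wirtinger's inequality
$2\pi\|f\|\le\|f_x\|$ for $f$ of zero mean, and the formulas
\begin{equation}\label{eq:Phi}
\Phi'(s)=1+\ln s+\tfrac32s^2,\qquad \Phi''(s)=s^{-1}+3s\ge3\qquad(s>0).
\end{equation}

\begin{lem}\label{lem:convex}
The energy $E$ is convex and lower semi-continuous on $X$, and
$E(u)\ge\frac14\|\rho\|_{L^3(I)}^3-c$ on $D(E)$ for some constant $c$.
\end{lem}

\begin{proof}
The function $\phi(s):=\Phi(s)-s^2/2$ is convex and lower semi-continuous on $\R$,
and $\phi(s)-|s|^3/4$ is bounded below. By \eqref{eq:EK},
\[E(u)=\int_I\phi(\rho)\dd x+\frac12\ip{\rho-K\rho}{\rho}-a^2\ln2,\]
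and the quadratic form is nonnegative by \eqref{eq:K}. This gives convexity and the
lower bound. As a function of $\rho\in L^3(I)$, the right-hand side is convex and,
by Fatou's lemma, lower semi-continuous. Hence it is weakly lower semi-continuous.
If $u_n\to u$ in $X$ with $\sup_nE(u_n)<\infty$, the lower bound shows that
$u\in W^{2,3}_{per_0}(I)$ and $(u_n)_{xx}\rightharpoonup u_{xx}$ in $L^3(I)$.
Therefore $E(u)\le\liminf_nE(u_n)$.
\end{proof}

We can now apply the following classical result; see
\cite[Proposition~2.11, Theorems~3.1 and~3.2]{B}. Here $\pd^0E(v)$ denotes the
element of $\pd E(v)$ of least norm.

\begin{thm}[Brezis]\label{thm:B}
Let $E$ be a proper, convex, lower semi-continuous function on a Hilbert space $X$,
and let $u_0\in\overline{D(E)}$. There is a unique $u\in C([0,\infty);X)$, locally
absolutely continuous on $(0,\infty)$, with $u(0)=u_0$ and $-u_t\in\pd E(u)$ for
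a.e.\ $t$. It has the following properties.
\begin{enumerate}[(a)]
\item For every $\delta>0$, the curve $u$ is Lipschitz on $[\delta,\infty)$ and maps
this interval into $D(\pd E)$. At every $t\ge\delta$ it has the right derivative
$-\pd^0E(u(t))$, which is right continuous in $t$. If $u_0\in D(\pd E)$, one may
take $\delta=0$.
\item On $(0,\infty)$, the function $E(u(t))$ is convex and nonincreasing, with
right derivative $-\|\pd^0E(u(t))\|^2$.
\item $\|\pd^0E(u(t))\|\le\|\pd^0E(v)\|+\|u_0-v\|/t$ for $v\in D(\pd E)$ and $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:evi}]
The left-hand side of \eqref{eq:evi} equals $\ip{u_t}{u-v}$, so \eqref{eq:evi} says
exactly that $-u_t\in\pd E(u)$ a.e. (The exceptional set of times can be taken
independent of $v$, by using a countable dense subset of the graph of $E$.)
Theorem~\ref{thm:B} therefore gives existence and uniqueness. The $W^{2,3}$ bound
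follows from (b) and Lemma~\ref{lem:convex}.

Let $E(u_0)<\infty$. Integrating \eqref{eq:evi} with $v=u_0$ and using (b), we get
\[0\le\tfrac12\|u(t)-u_0\|^2\le t\,\big[E(u_0)-E(u(t))\big].\]
By lower semi-continuity, $E(u(t))$ is then continuous at $t=0$. By (b) it is
continuous for $t>0$, and $\int_0^\infty\|u_t\|^2\dd t\le E(u_0)-\inf E<\infty$.

If $u_0\in D(\pd E)$, then $u_t$ is bounded in $X$ by (a). Conversely, if $u_t$ is
bounded, choose $t_n\downarrow0$ such that $-u_t(t_n)\in\pd E(u(t_n))$ converges
weakly to some $\xi$. Passing to the limit in
$E(v)\ge E(u(t_n))-\ip{u_t(t_n)}{v-u(t_n)}$ gives $\xi\in\pd E(u_0)$.
\end{proof}

\section{Positivity and higher regularity}\label{sec:reg}

By \eqref{eq:Phi}, $\Phi'$ is an increasing diffeomorphism of $(0,\infty)$ onto
$\R$. We denote its inverse by $\Psi$.

\subsection{Identification of the sub-differential}\label{sec:sub}

\begin{lem}\label{lem:sub}
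We have $D(\pd E)=\{u\in H^4_{per_0}(I):\min(u_{xx}+a)>0\}$. For $u$ in this set,
$\pd E(u)=\{Au\}$ and
\begin{equation}\label{eq:strong}
E(v)\ge E(u)+\ip{Au}{v-u}+\|(v-u)_{xx}\|^2\qquad\text{for all }v\in D(E).
\end{equation}
\end{lem}

\begin{proof}
For $u,v\in D(E)$ with slopes $\rho=u_{xx}+a$ and $\sigma=v_{xx}+a$,
\eqref{eq:EK} gives
\begin{equation}\label{eq:diff}
E(v)-E(u)=\int_I[\Phi(\sigma)-\Phi(\rho)]\dd x-\ip{K\rho}{\sigma-\rho}
-\frac12\ip{K(\sigma-\rho)}{\sigma-\rho}.
\end{equation}
Also, since $\Phi''\ge3$,
\begin{equation}\label{eq:taylor}
\Phi(r)\ge\Phi(s)+\Phi'(s)(r-s)+\tfrac32(r-s)^2\qquad(r\ge0,\ s>0).
\end{equation}

\emph{Step 1.} Let $u\in H^4_{per_0}(I)$ with $\min\rho>0$. Then
$\Phi'(\rho)-K\rho\in H^2(I)$. By \eqref{eq:diff}, \eqref{eq:taylor} and
\eqref{eq:K},
\[E(v)-E(u)\ge\ip{\Phi'(\rho)-K\rho}{\sigma-\rho}+\|\sigma-\rho\|^2 .\]
Two integrations by parts give \eqref{eq:strong}. In particular $Au\in\pd E(u)$.

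\emph{Step 2.} Conversely, let $u\in D(E)$ and $\xi\in\pd E(u)$. As $\xi$ has zero
mean, $\xi=w_{xx}$ for some $w\in H^2(I)$. The function $w+K\rho$ lies in $H^1(I)$,
so it is bounded. Hence $m\mapsto\int_I\Psi(w+K\rho+m)\dd x$ is continuous on $\R$,
with limits $0$ and $+\infty$ at $-\infty$ and $+\infty$. Choose $m$ so that
\[\sigma:=\Psi(w+K\rho+m)\]
has mean $a$. Then $\sigma\in H^1(I)$, $\min\sigma>0$, and $\sigma=v_{xx}+a$ for
some $v\in D(E)$. We use this $v$ in the sub-gradient inequality, drop the last
term of \eqref{eq:diff}, which is nonpositive, and apply \eqref{eq:taylor} with
$r=\rho$ and $s=\sigma$:
\begin{align*}
\ip{w}{\sigma-\rho}=\ip{\xi}{v-u}\le E(v)-E(u)
&\le\ip{\Phi'(\sigma)-K\rho}{\sigma-\rho}-\tfrac32\|\sigma-\rho\|^2\\
&=\ip{w+m}{\sigma-\rho}-\tfrac32\|\sigma-\rho\|^2 .
\end{align*}
Since $\sigma-\rho$ has zero mean, $\ip{m}{\sigma-\rho}=0$, and so $\rho=\sigma$.

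Thus $\rho$ is strictly positive and belongs to $H^1(I)$. It follows that
$K\rho\in H^2(I)$, and then that $\rho=\Psi(w+K\rho+m)\in H^2(I)$. Finally,
differentiating $\Phi'(\rho)-K\rho=w+m$ twice gives $Au=\xi$.
\end{proof}

For example, $u_0(x)=a(2\pi)^{-2}\cos2\pi x$ has finite energy, but its slope
$a(1-\cos2\pi x)$ vanishes at $x=0$. So $u_0\notin D(\pd E)$, and by
Theorem~\ref{thm:evi} its solution has $u_t\notin L^\infty(0,\infty;L^2(I))$.

\subsection{The estimate for $\Phi'(\rho)$}

\begin{lem}\label{lem:est}
Let $u\in D(\pd E)$, $N:=\|Au\|$ and $p:=\Phi'(\rho)$. Then
\[\|p_{xx}\|\le\tfrac32N,\qquad |p_x|\le N,\qquad
|\ln(\rho/a)|\le|p-\Phi'(a)|\le N\qquad\text{on }I.\]
\end{lem}

\begin{proof}
We have $|p_x|=\Phi''(\rho)|\rho_x|\ge3|\rho_x|$. By \eqref{eq:K} and Wirtinger's
inequality,
\[\|p_{xx}-Au\|=\|(K\rho)_{xx}\|=2\pi\|\rho_x\|\le\frac{2\pi}3\|p_x\|\le\frac13\|p_{xx}\|.\]
This proves the first bound. A periodic function $f\in H^1(I)$ that vanishes
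somewhere satisfies $\max|f|\le\frac12\|f_x\|$. This applies to $p_x$, which has
zero mean, and to $p-\Phi'(a)$, because $\rho$ attains its mean $a$. Hence
$|p_x|\le N$ and $|p-\Phi'(a)|\le N$. Lastly, the two summands in
$p-\Phi'(a)=\ln(\rho/a)+\frac32(\rho^2-a^2)$ have the same sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of statements (i)--(iii) and (vi)]
By Theorem~\ref{thm:B}(a) and Lemma~\ref{lem:sub}, $u$ is Lipschitz on
$[0,\infty)$, and for every $t\ge0$ we have $\pd E(u(t))=\{Au(t)\}$ and the right
derivative of $u$ is $-Au(t)$. This proves (i), (ii) and equation \eqref{eq:u}. It
also gives the right continuity in (iii). The convexity of $E(u(t))$ is
Theorem~\ref{thm:B}(b), and it extends to $t=0$ by the continuity in
Theorem~\ref{thm:evi}.

Since $C\le(2\pi)^4$, Wirtinger's inequality gives $\|f_{xx}\|^2\ge C\|f\|^2$ for
$f\in H^2_{per_0}(I)$. Adding two copies of \eqref{eq:strong}, we obtain
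\begin{equation}\label{eq:mono}
\ip{Av-A\tilde v}{v-\tilde v}\ge2C\|v-\tilde v\|^2\qquad(v,\tilde v\in D(\pd E)).
\end{equation}
If $\tilde u$ is a second solution with datum in $D(\pd E)$, then
$\frac{\mathrm d}{\mathrm dt}\|u-\tilde u\|^2\le-4C\|u-\tilde u\|^2$ a.e., so
\begin{equation}\label{eq:contr}
t\mapsto e^{2Ct}\|u(t)-\tilde u(t)\|\quad\text{is nonincreasing.}
\end{equation}
Take $\tilde u=u(\cdot+\tau)$, divide by $\tau$ and let $\tau\downarrow0$. By (ii),
$e^{2Ct}\|Au(t)\|$ is nonincreasing, which completes (iii).

Clearly $A0=0$, and by \eqref{eq:mono} $A$ has no other zero. Using
\eqref{eq:contr} with $\tilde u\equiv0$, and then \eqref{eq:strong} at the point
$0$, we find
\[Ce^{4Ct}\|u(t)\|^2\le C\|u_0\|^2\le\|(u_0)_{xx}\|^2\le E(u_0)-E(0).\]
This is (vi).
\end{proof}

\begin{proof}[Proof of statements (iv) and (v)]
By (iii), Lemma~\ref{lem:est} applies to $u(t)$ with $N\le H_0e^{-2Ct}\le H_0$.
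This gives (v) at once. It also shows that $p=\Phi'(\rho)$ takes values in the fixed
compact interval $J:=[\Phi'(a)-H_0,\Phi'(a)+H_0]$. Put $F:=G\circ\Psi\in C^2(\R)$.
Then
\[[G(\rho)]_x=F'(p)p_x,\qquad [G(\rho)]_{xx}=F'(p)p_{xx}+F''(p)p_x^2 .\]
By Lemma~\ref{lem:est}, the left-hand side of \eqref{eq:G} is at most
$\frac52N\max_J|F'|+N^2\max_J|F''|$, and \eqref{eq:G} follows.

The choice $G(s)=s$ shows that $u$ is bounded in $H^4(I)$. Being continuous in
$L^2(I)$, it is therefore continuous in $C^3(I)$. Hence $[G(\rho)]_x$ is continuous
in time with values in $C^0(I)$, and $[G(\rho)]_{xx}$ is weakly continuous with
values in $L^2(I)$, so both are measurable. The inclusions in (iv) now follow from
\eqref{eq:G} with $G(s)=s,\ \ln s,\ s^2$ and $\Phi'(s)$.
\end{proof}

The same argument covers rough data. For any $u_0\in\overline{D(E)}$ and $t>0$ we
have $u(t)\in D(\pd E)$, so Theorem~\ref{thm:main} applies from time $t$ onward.
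Theorem~\ref{thm:B}(c) with $v=0$ gives $\|Au(t)\|\le\|u_0\|/t$, and then
Lemma~\ref{lem:est} yields
\[ae^{-\|u_0\|/t}\le u_{xx}(t)+a\le ae^{\|u_0\|/t}\qquad(t>0).\]
Thus every EVI solution describes a strictly monotone surface at all positive times.

\end{document}
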